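\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{Short proofs of the Euclidean Gallai-Ramsey theorems\\ for right triangles and squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cheng and Xu proved that if $X$ is a right triangle or a square, then every coloring of a Euclidean space of suitable dimension contains a monochromatic or a rainbow copy of $X$, and that this dimension does not depend on the number of colors. We give short proofs of both theorems that use no outside result. For squares, we show that if a coloring of $\{0,1\}^{45}$ has no monochromatic square of side $\sqrt{2}$, then a random such square is rainbow with positive probability. This also lowers the sufficient dimension from $1001$ to $45$. For right triangles, we keep the dimension $3$ and remove the use of Shader's theorem.
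\end{abstract}

\section{Introduction}
\subsection{Background}
Euclidean Ramsey theory goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}, who asked which configurations have a monochromatic copy in every coloring of a high-dimensional space with a fixed number of colors. Here a \emph{copy} is always a congruent copy, and a polygon is identified with its vertex set. Mao, Ozeki and Wang~\cite{MOW} allowed a second outcome, a \emph{rainbow} copy, whose points have pairwise distinct colors. We write $\mathbb{E}^n\overset{r}{\rightarrow}(K_1;K_2)_{\textup{GR}}$ if every $r$-coloring of $\mathbb{E}^n$ contains a monochromatic copy of $K_1$ or a rainbow copy of $K_2$.

The central finding of Cheng and Xu~\cite{CX} is that, for several basic configurations, a single dimension works for all $r$. We are concerned with their two main results of this kind.

\begin{theorem}[\cite{CX}]\label{thm:CX}
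\leavevmode
\begin{itemize}
\item[\textup{(1)}] If $T$ is a right triangle, then $\mathbb{E}^3\overset{r}{\rightarrow}(T;T)_{\textup{GR}}$ for all $r$.
\item[\textup{(2)}] If $\square$ is a square, then there is $n_0$ such that $\mathbb{E}^n\overset{r}{\rightarrow}(\square;\square)_{\textup{GR}}$ for all $n\ge n_0$ and all $r$.
\end{itemize}
\end{theorem}

Their proof of (1) finds a plane with only two colors and then invokes Shader's theorem~\cite{Shader} that every $2$-coloring of the plane contains a monochromatic copy of $T$. Their proof of (2) applies a theorem of Frankl and R\"odl~\cite{FR} to an auxiliary $5$-coloring of a sphere, and ends with a case analysis on ten points.

Part (2) has since been reproved within more general theorems. Geh\'er, Sagdeev and T\'oth~\cite{GST} treated hypercubes. They first force a rainbow cube or a monochromatic pair, and then build a monochromatic cube from such pairs by an induction with auxiliary colorings of layers. They also report that $n_0=1001$ suffices for squares, which is the smallest value we know of in the literature. Fang, Ge, Shu, Xu, Xu and Yang~\cite{Fang} treated rectangles, and Randall Shaw~\cite{Shaw} treated cuboids; both proofs rely on the Ramsey theorems for simplices and for products. Most recently, Sagdeev~\cite{Sagdeev} announced the result for all Ramsey sets, using the Hales--Jewett theorem, an induction on layers, and the classification of Ramsey sets in~\cite{OpenAI}.

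\subsection{Our contributions}
We prove both parts of Theorem~\ref{thm:CX} from first principles. The proofs are independent of each other, and neither needs the set of colors to be finite.

\begin{theorem}\label{thm:triangle}
Let $T$ be a right triangle. Every coloring of $\mathbb{E}^3$ contains a monochromatic or a rainbow copy of $T$.
\end{theorem}

We retain from~\cite{CX} the idea of sliding a red--blue segment along a perpendicular plane. The new observation is that \emph{every} plane, and hence the whole space, has at most two colors. Shader's theorem can then be replaced by a look at five points. Geh\'er, Sagdeev and T\'oth~\cite{GST} reduced the case of acute triangles to a $2$-coloring of $\mathbb{E}^3$ by a different argument.

The larger simplification concerns squares.

\begin{theorem}\label{thm:square}
Every coloring of $\{0,1\}^{45}$ contains a monochromatic or a rainbow square of side $\sqrt2$. Consequently, $\mathbb{E}^n\overset{r}{\rightarrow}(\square;\square)_{\textup{GR}}$ for every square $\square$, all $n\ge45$ and all $r$.
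\end{theorem}

The proof is one union bound over the six pairs of vertices of a random square. Its ingredients have the following origins. The translation of $4$-cycles into squares comes from Burr's argument in~\cite{EGMRSS}, and the edge count for graphs without $4$-cycles is that of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Bounding the probability that two vertices share a color by fixing one and moving the other is an idea from~\cite[Proposition~2]{GST}. There the moving vertex ranges over a regular simplex, so only a monochromatic pair results. In the variant of~\cite{Sagdeev} it ranges over a rescaled copy of the target, and the scale has to be restored afterwards. In our setting its positions correspond to the edges of a complete graph, so any color that it takes often already contains a square of the correct size. No auxiliary coloring, induction or Ramsey theorem is then needed.

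We prove Theorem~\ref{thm:triangle} in Section~\ref{sec:triangle} and Theorem~\ref{thm:square} in Section~\ref{sec:square}. Section~\ref{sec:remarks} discusses the reach of the arguments. The results of~\cite{CX} on other configurations are not revisited here.

\section{Right triangles: Proof of Theorem~\ref{thm:triangle}}\label{sec:triangle}
For any $d>0$, any two points of a plane can be joined by steps of length exactly $d$ within that plane: walk straight until the target is within distance $2d$, and finish with two steps.

Let $T$ have legs $a,b$ and hypotenuse $c$. Suppose for a contradiction that under a coloring $\chi$ of $\mathbb{E}^3$, every copy of $T$ has exactly two colors.

\begin{claim}\label{claim:plane}
Every plane $\Pi$ has at most two colors.
\end{claim}

\begin{poc}
Let $\boldsymbol{\nu}$ be a unit normal of $\Pi$. First suppose that $\chi(\boldsymbol{p})\ne\chi(\boldsymbol{p}+a\boldsymbol{\nu})$ for some $\boldsymbol{p}\in\Pi$, and name these colors red and blue. Call $\boldsymbol{q}\in\Pi$ \emph{good} if $\boldsymbol{q}$ and $\boldsymbol{q}+a\boldsymbol{\nu}$ are red and blue in some order. Let $\boldsymbol{q}$ be good and let $\boldsymbol{q}'\in\Pi$ be at distance $b$ from it. Any three of the points $\boldsymbol{q},\ \boldsymbol{q}+a\boldsymbol{\nu},\ \boldsymbol{q}',\ \boldsymbol{q}'+a\boldsymbol{\nu}$ form a copy of $T$. The last two points are therefore red or blue, as no copy is rainbow, and their colors differ, as no copy is monochromatic. So $\boldsymbol{q}'$ is good. Taking steps of length $b$ from $\boldsymbol{p}$, we see that all points of $\Pi$ are good, and the claim holds. The same argument applies with $a$ and $b$ exchanged.

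We may thus assume that $\chi(\boldsymbol{p})=\chi(\boldsymbol{p}+a\boldsymbol{\nu})=\chi(\boldsymbol{p}+b\boldsymbol{\nu})$ for all $\boldsymbol{p}\in\Pi$. Two points $\boldsymbol{p},\boldsymbol{q}\in\Pi$ at distance $a$ or $b$ then have different colors, since they form a copy of $T$ with $\boldsymbol{p}+b\boldsymbol{\nu}$ or $\boldsymbol{p}+a\boldsymbol{\nu}$, respectively. Hence in every copy of $T$ in $\Pi$, the repeated color is at the ends of the hypotenuse. So any two points of $\Pi$ at distance $c$ have the same color, and steps of length $c$ show that $\Pi$ is monochromatic.
\end{poc}

Any three points lie in a plane, so $\chi$ uses at most two colors, say red and blue. What remains is an easy case of~\cite[Theorem~8]{EGMRSS}, which we prove directly. An equilateral triangle of side $a$ has two vertices $\boldsymbol{p}$ and $\boldsymbol{p}+\boldsymbol{u}$ of the same color, say red. Choose $\boldsymbol{v},\boldsymbol{w}$ orthogonal to $\boldsymbol{u}$ with $|\boldsymbol{v}|=|\boldsymbol{w}|=|\boldsymbol{v}-\boldsymbol{w}|=b$. Each of
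\[
\boldsymbol{p}+\boldsymbol{w},\qquad \boldsymbol{p}+\boldsymbol{v},\qquad \boldsymbol{p}+\boldsymbol{v}+\boldsymbol{u}
\]
forms a copy of $T$ with the two red points, so all three are blue. But these three points form a copy of $T$, with the right angle at $\boldsymbol{p}+\boldsymbol{v}$, a contradiction.\qed

\section{Squares: Proof of Theorem~\ref{thm:square}}\label{sec:square}
We start with the standard edge count.

\begin{lemma}\label{lem:C4}
A graph on $43$ vertices with no $4$-cycle has at most $150$ edges.
\end{lemma}

\begin{proof}
Any two vertices have at most one common neighbor, so $\sum_v\binom{\deg v}{2}\le\binom{43}{2}$. By convexity, the average degree $d$ satisfies $d(d-1)\le42$. Hence $d\le7$, and there are at most $43\cdot7/2<151$ edges.
\end{proof}

A \emph{pair} will mean a two-element subset of $\{1,\dots,45\}$, and we abbreviate $\{i,j\}$ to $ij$. For $\boldsymbol{x}\in\{0,1\}^{45}$ and a pair $e$, let $\boldsymbol{x}\oplus e$ be the point obtained by flipping the two coordinates in $e$. If $e$ and $f$ are disjoint pairs, then
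\[
Q(\boldsymbol{x},e,f):=\{\boldsymbol{x},\ \boldsymbol{x}\oplus e,\ \boldsymbol{x}\oplus f,\ \boldsymbol{x}\oplus e\oplus f\}
\]
is a square of side $\sqrt2$. Let $\chi$ be a coloring of $\{0,1\}^{45}$ in which none of these squares is monochromatic. We show that one of them is rainbow.

\begin{claim}\label{claim:sparse}
For any point $\boldsymbol{z}$, pair $f$ and color $t$, at most $150$ of the $\binom{43}{2}=903$ pairs $e$ disjoint from $f$ satisfy $\chi(\boldsymbol{z}\oplus e)=t$.
\end{claim}

\begin{poc}
These pairs are the edges of a graph on the $43$ elements outside $f$. A $4$-cycle $ij,jk,k\ell,\ell i$ in this graph would give the monochromatic square
\[
\{\boldsymbol{z}\oplus ij,\ \boldsymbol{z}\oplus jk,\ \boldsymbol{z}\oplus k\ell,\ \boldsymbol{z}\oplus \ell i\}=Q(\boldsymbol{z}\oplus ij,\ ik,\ j\ell).
\]
So there is no $4$-cycle, and Lemma~\ref{lem:C4} applies.
\end{poc}

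Choose $\boldsymbol{x}$ and disjoint pairs $e,f$ uniformly at random. Let $\boldsymbol{u}$ and $\boldsymbol{v}$ be the vertices in two given positions of the list defining $Q(\boldsymbol{x},e,f)$. By the symmetry between $e$ and $f$, we may assume that $\boldsymbol{v}=\boldsymbol{z}\oplus e$, where $\boldsymbol{z}=\boldsymbol{u}$ for a side and $\boldsymbol{z}=\boldsymbol{u}\oplus f$ for a diagonal.

For fixed $e$ and $f$ the map $\boldsymbol{x}\mapsto\boldsymbol{u}$ is a bijection of $\{0,1\}^{45}$, so $\boldsymbol{u}$ is independent of $(e,f)$. Condition on $\boldsymbol{u}$ and $f$. This fixes $\boldsymbol{z}$ and the color $t=\chi(\boldsymbol{u})$, while $e$ is still uniform among the $903$ pairs disjoint from $f$. By Claim~\ref{claim:sparse}, the probability that $\chi(\boldsymbol{v})=\chi(\boldsymbol{u})$ is at most $150/903$. There are six choices for the two positions, so
\[
\mathbb{P}\bigl[Q(\boldsymbol{x},e,f)\text{ is not rainbow}\bigr]\le 6\cdot\frac{150}{903}<1.
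\]
Hence some square is rainbow. For a square of side $s$ and $n\ge45$, apply this to a copy of $\frac{s}{\sqrt2}\{0,1\}^{45}$ in $\mathbb{E}^n$.\qed

\section{Concluding remarks}\label{sec:remarks}
\begin{itemize}
\item The proof of Theorem~\ref{thm:square} also finds larger rainbow sets. In $\{0,1\}^n$, a point and $k$ disjoint pairs span a $k$-dimensional cube of side $\sqrt2$. Choose them at random. Two given vertices of the cube differ in some pair; condition on one of these vertices and on the other $k-1$ pairs. The remaining pair is a uniform edge on $m=n-2k+2$ elements, and the count in Lemma~\ref{lem:C4} gives $d\le 1+\sqrt{m-1}$. So if there is no monochromatic square of side $\sqrt2$, the cube fails to be rainbow with probability at most
\[
\binom{2^k}{2}\frac{1+\sqrt{m-1}}{m-1}<\frac{4^k}{\sqrt{m-1}}.
\]
Thus for $n\ge16^k+2k$, every coloring of $\mathbb{E}^n$ contains a monochromatic unit square or a rainbow $k$-dimensional unit cube.

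\item The argument does not replace the general theorems in~\cite{Fang,GST,Shaw,Sagdeev}. When one end of a side is fixed, the other end moves on a sphere whose radius is the side length. Such a sphere contains squares, but it is too small for a cube of high dimension, or for a thin rectangle when the side is the short one.

\item The least admissible dimension for squares lies between $3$ and $45$, the lower bound being from~\cite{MOW}, and we do not know its value. For right triangles, Rauch-M\"uller and Sagdeev~\cite{RS} conjecture that the plane suffices and prove this for three shapes. Our proof uses the third dimension throughout.
\end{itemize}

\end{document}
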